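\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cov}{cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Sharp estimates for the numerical radius in Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
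Let $M_p=\max_{0\leq t\leq1}|t-t^{p-1}|/(1+t^p)$. We prove that $v(T)\geq M_p\|T\|$ for every narrow operator, and so for every compact one, on a real atomless $L_p$-space, and for every matrix with zero diagonal on real $\ell_p^m$. In both cases the constant is optimal. For arbitrary operators on real $L_p(\mu)$ the inequality holds with $\frac35M_p$. We also determine the asymptotic behaviour of the numerical index of real and of complex $L_p$ as $p$ tends to $1$, $2$ or $\infty$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Throughout, $1<p<\infty$, $q=p/(p-1)$, and $\K$ is $\R$ or $\C$. For a scalar $t$ put $t^\#=|t|^{p-2}\overline t$, with $0^\#=0$, and for functions put $\ip ab=\int ab\,d\mu$. The \emph{numerical radius} of $T\in\mathcal L(L_p(\mu))$ and the \emph{numerical index} of the space are
$$
v(T)=\sup_{\|z\|_p=1}|\ip{z^\#}{Tz}|,\qquad n(L_p(\mu))=\inf_{\|T\|=1}v(T).
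$$
See \cite{KMP} for background. The sequence $n(\ell_p^m)$ is non-increasing, and its limit is the numerical index of every infinite-dimensional $L_p(\mu)$ (see \cite{EKA} and \cite[Proposition~6.1]{MMPR}). We call this limit $n_\R(p)$ or $n_\C(p)$, according to the field. Thus $n(L_p(\mu))\geq n_\K(p)$ for every $\mu$. Passing to adjoints gives $n_\K(p)=n_\K(q)$. The constants which appear in the study of these numbers are
$$
M_p=M_q=\max_{0\leq t\leq1}\frac{|t-t^{p-1}|}{1+t^p}\qquad\text{and}\qquad \kappa_p=p^{-1/p}q^{-1/q}.
$$

The main theorem of Mart\'{\i}n, Mer\'{\i} and Popov in \cite{MMP2} is the optimal inequality
$$
\sup_{\|z\|_p=1}\int|z^\#\,Tz|\,d\mu\geq\kappa_p\|T\|.
$$
To reach the numerical radius one has to take the modulus outside the integral. In the real case they do so by means of \cite{MMP1}, and obtain $n_\R(p)\geq\kappa_pM_p/6$. They conjectured that $n_\R(p)=M_p$ and $n_\C(p)=\kappa_p$. Chiclana \cite{Chi} has recently proved that $n(\ell_p^2)=M_p$ in the real case. However, both conjectures are false for $p\neq2$. Colbrook \cite{Col} showed that $n(\ell_p^3)<M_p$ in the real case, and Perelmuter \cite{Per} that $n(\ell_p^2)<\kappa_p$ in the complex case. These are upper bounds. As far as we know, the best lower bounds valid in all dimensions have remained $\kappa_pM_p/6$ in the real case and, in the complex case, the constant $1/\e$ shared by all complex Banach spaces.

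Our first result is an optimal inequality with the modulus outside the integral. In the real case,
$$
\sup_{\|z\|_p=1}\Bigl|\int z^\#\,Tz\,d\mu\Bigr|\geq M_p\|T\|
$$
whenever $T$ is narrow or is a matrix with zero diagonal. So the narrow numerical index is exactly $M_p$. This replaces the real estimate of \cite[Theorem~4.1]{MMP2} by an equality and, combined with Colbrook's theorem, answers \cite[Problem~5.3]{MMP2} in the negative.

For general operators we prove that $n_\R(p)\geq\frac35M_p$. We also show that the real conjecture, though false, is asymptotically correct:
\begin{align*}
n_\R(p)&=M_p+O\bigl((p-2)^2\bigr)&&(p\to2),\\
n_\R(p)&=M_p+O\Bigl(\frac{\log^2p}{p^2}\Bigr)=1-\frac{1+\log(2p)}p+O\Bigl(\frac{\log^2p}{p^2}\Bigr)&&(p\to\infty).
\end{align*}
In the complex case we improve on $1/\e$ for every $p$, and we prove that
\begin{align*}
n_\C(p)&=\frac12-\frac{|p-2|}{8\e}+o(|p-2|)&&(p\to2),\\
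n_\C(p)&=1-\frac{3\log p}{2p}+O\Bigl(\frac{\log\log p}p\Bigr)&&(p\to\infty).
\end{align*}
Here the conjectured value already has the wrong first-order term, since $\kappa_p=\frac12+O((p-2)^2)$ and $1-\kappa_p\sim p^{-1}\log p$, respectively. The behaviour as $p\to1$ follows by duality. We do not obtain the exact value of $n_\K(p)$ for any fixed $p\neq2$.

Section~\ref{sec:nar} contains the optimal inequality. Sections~\ref{sec:real} and~\ref{sec:complex} deal with general operators in the real and in the complex case.

We end this introduction with some preliminaries. The proof in \cite{MMP2} writes a norming vector as an average of better test vectors. We follow that idea using random vectors. For a finitely valued random scalar $Z$ let $\cov Z=\E|Z|^p-\E Z\,\E Z^\#$. If $T=(t_{ij})$ acts on $\ell_p^m$ and $Z=(Z_i)$ has independent coordinates, then
\begin{equation}\label{eq:random}
\E\ip{Z^\#}{TZ}=\ip{\E Z^\#}{T\E Z}+\sum_it_{ii}\cov Z_i ,
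\end{equation}
and this number has modulus at most $v(T)\,\E\|Z\|_p^p$. Testing on the unit vector basis gives $|t_{ii}|\leq v(T)$.

We abbreviate $M=M_p$ and $k=p-1$. The function $\varphi(t)=(t-t^k)/(1+t^p)$, $t>0$, satisfies $\varphi(1/t)=-\varphi(t)$, so its maximum is $M$. Fix a point $\rho$ where it is attained, and let $r=\rho^k$. We have
$$
\varphi'(t)=t^k(1+t^p)^{-2}\bigl(t^k+t^{-k}-k(t+t^{-1})\bigr).
$$
If $p>2$, then $\cosh(ku)/\cosh u$ has positive derivative for $u>0$. In that case the only critical points of $\varphi$ are $\rho<1$ and $1/\rho$, both are non-degenerate, and
\begin{equation}\label{eq:crit}
r+1/r=k(\rho+1/\rho).
\end{equation}
Finally, for real $a,b$ let $P(a,b)=a^\#b-b^\#a$. For every $p$,
\begin{equation}\label{eq:P}
|P(a,b)|\leq M(|a|^p+|b|^p),
\end{equation}
and $P(a,b)=M(|a|^p+|b|^p)$ when $b=\rho a$ or $a=-\rho b$.

\section{Narrow operators and matrices with zero diagonal}\label{sec:nar}

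In this section scalars are real. Let $\mu\neq0$ be a finite atomless measure. An operator $T$ on $L_p(\mu)$ is \emph{narrow} \cite{PP} if every measurable set splits into two sets $D_1,D_2$ of equal measure with $\|T(\one_{D_1}-\one_{D_2})\|$ as small as desired. Compact operators are narrow (see \cite[\S4]{MMP2}). The infimum of $v(T)$ over the narrow operators of norm one is denoted by $n_{\rm nar}(L_p(\mu))$.

\begin{theorem}\label{t:nar}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $T\in\mathcal L(\ell_p^m)$ has zero diagonal, then $v(T)\geq M_p\|T\|$. The constant is optimal for every $m\geq2$.
\item[(b)] If $\mu\neq0$ is finite and atomless, then $n_{\rm nar}(L_p(\mu))=M_p$. The infimum is attained at an operator of rank two.
\end{enumerate}
\end{theorem}

The proof rests on a scalar construction. A \emph{rounding} of $(x,y)\in\R^2$ is a pair $(U,V)$ of finitely valued random variables with $\E U=x$ and $\E V^\#=y^\#$. Its \emph{weight}, \emph{covariance} and \emph{defect} are
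\begin{gather*}
w=\E|U|^p+\E|V|^p,\qquad c=\cov U+\cov V,\\
\delta=Mw+x^\#y+y^\#x-y\,\E U^\#-x^\#\,\E V .
\end{gather*}
For fixed $(x,y)$, these are affine functions of the laws of $U$ and $V$.

\begin{lemma}\label{l:round}
Every $(x,y)\in\R^2$ has a rounding with defect zero in which $U$ and $V$ take at most two values.
\end{lemma}

\begin{proof}
Let $Q(x,y)=(y-\rho x)(x+\rho y)$. If $Q\geq0$, then $x$ lies between $y/\rho$ and $-\rho y$. Put $V=y$, and let $U$ take these two values with mean $x$. We have $P(U,y)=M(|U|^p+|y|^p)$. Taking expectations, $y\,\E U^\#-y^\#x=Mw$, that is, $\delta=0$.

If $Q\leq0$, then $y$ lies between $\rho x$ and $-x/\rho$. Put $U=x$, and let $V$ take these two values with $\E V^\#=y^\#$. Now $P(x,V)=M(|x|^p+|V|^p)$. Hence $x^\#\,\E V-y^\#x=Mw$, and again $\delta=0$.
\end{proof}

We call this the \emph{basic rounding}. When $Q=0$ both recipes give $(U,V)=(x,y)$.

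\begin{lemma}\label{l:master}
Let $T\in\mathcal L(\ell_p^m)$ have norm one, and let $x$ and $y=Tx$ be unit vectors. For each $i$ choose roundings of $(x_i,\pm y_i)$, with parameters $w_i^\pm,c_i^\pm,\delta_i^\pm$. Then
$$
\bigl(M-v(T)\bigr)\sum_i(w_i^++w_i^-)\leq\sum_i(\delta_i^++\delta_i^-)+\sum_i|t_{ii}|\,|c_i^+-c_i^-|.
$$
\end{lemma}

\begin{proof}
The functional $T^*y^\#$ has norm at most one and takes the value $1$ at $x$, so $T^*y^\#=x^\#$. Form random vectors $U,V$ with independent coordinates from the roundings of $(x_i,y_i)$. Applying \eqref{eq:random} to both,
\begin{align*}
v(T)\sum_iw_i^+&\geq\ip{\E U^\#}{y}+\ip{x^\#}{\E V}+\sum_it_{ii}c_i^+\\
&=\sum_i(Mw_i^+-\delta_i^++t_{ii}c_i^+)+\ip{x^\#}y+\ip{y^\#}x .
\end{align*}
Write the same inequality for $-T$ and $-y$, and add the two. The last two terms cancel.
\end{proof}

For narrow operators, independence is replaced by repeated halving of sets, as in \cite[Lemmas~4.2--4.4]{MMP2}.

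\begin{lemma}\label{l:narrow}
Let $T\in\mathcal L(L_p(\mu))$ be narrow. For each point $\omega$ let $Z_\omega$ take at most two values, and suppose that its law is a simple function of $\omega$. Put $a(\omega)=\E Z_\omega$, $b(\omega)=\E Z_\omega^\#$ and $W=\int\E|Z_\omega|^p\,d\mu$. Then $|\ip b{Ta}|\leq v(T)W$.
\end{lemma}

\begin{proof}
Given a measurable set $D$ and $\lambda\in[0,1]$, there is $D'\subseteq D$ with $\mu(D')=\lambda\mu(D)$ and $\|T(\one_{D'}-\lambda\one_D)\|$ arbitrarily small. Indeed, $j$ successive halvings split $D$ into $2^j$ sets $D_i$ of equal measure with all $\|T(\one_{D_i}-2^{-j}\one_D)\|$ arbitrarily small. For large $j$, take $\lfloor2^j\lambda\rfloor$ of these sets and a suitable part of another.

Fix $\eta>0$ and a simple function $g$ with $\|Ta-g\|<\eta$. Take a finite partition on whose cells both $g$ and the law of $Z_\omega$ are constant. If on the cell $D$ the values $\alpha,\beta$ have probabilities $\lambda,1-\lambda$, set $z=\alpha$ on $D'$ and $z=\beta$ on $D\setminus D'$. On $D$ we have $z-a=(\alpha-\beta)(\one_{D'}-\lambda\one_D)$, so we can arrange that $\|Tz-Ta\|<\eta$. Moreover $\|z\|_p^p=W$, $\ip{z^\#}g=\ip bg$ and $\|b\|_q\leq\|z^\#\|_q=W^{1/q}$. Therefore $|\ip{z^\#}{Tz}-\ip b{Ta}|\leq3\eta W^{1/q}$, and we let $\eta\to0$.
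\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nar}]
(a) Apply Lemma~\ref{l:master} with the basic roundings; its right-hand side vanishes. By \eqref{eq:P}, the operator $z\mapsto(z_2,-z_1,0,\dots,0)$ shows that $M$ is optimal.

(b) Let $T$ be narrow with $\|T\|=1$, and let $\eps>0$. Choose simple unit vectors $x,y$ with $\ip{y^\#}{Tx}$ so close to $1$ that, by uniform convexity of $L_p$ and $L_q$,
$$
\|Tx-y\|_p<\eps\qquad\text{and}\qquad\|T^*y^\#-x^\#\|_q<\eps.
$$
Replacing $(T,y)$ by $(-T,-y)$ if necessary, assume that $\ip{x^\#}y+\ip{y^\#}x\geq0$. Take at each point $\omega$ the basic rounding of $(x(\omega),y(\omega))$. Let $W$ be the integral of its weight; by Jensen's inequality, $W\geq1$. Lemma~\ref{l:narrow}, applied to $U$ and to $V$, gives
\begin{align*}
v(T)W&\geq\ip{\E U^\#}{Tx}+\ip{T^*y^\#}{\E V}\\
&\geq\ip{\E U^\#}y+\ip{x^\#}{\E V}-\eps(W^{1/q}+W^{1/p})\geq(M-2\eps)W.
\end{align*}
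Hence $v(T)\geq M$.

Conversely, take disjoint sets $D_1,D_2$ of the same measure $h>0$, and let
$$
Tz=h^{-1}\bigl(\ip{\one_{D_2}}z\one_{D_1}-\ip{\one_{D_1}}z\one_{D_2}\bigr).
$$
Then $\|T\|=1$ and $\ip{z^\#}{Tz}=h^{-1}\int_{D_1}\int_{D_2}P(z(s),z(t))\,d\mu(t)\,d\mu(s)$. By \eqref{eq:P}, $v(T)\leq M$.
\end{proof}

The next result is due to Colbrook \cite{Col}. We know that manuscript only through \cite{Per}, so we include a proof. It uses the perturbation mechanism which \cite{Per} credits to him.

\begin{prop}[Colbrook]\label{p:col}
If $p\neq2$, then $n(\ell_p^3)<M_p$.
\end{prop}

\begin{proof}
We may assume that $p>2$. Realize $\ell_p^3$ on three atoms of masses $\frac12,\frac12,1$. For $z=(a,a',b)$ write $s=\frac12(a+a')$ and $d=\frac12(a-a')$. Define $T_0z=(b,b,-s)$ and $Sz=(d-\lambda s,d+\lambda s,0)$, so that
\begin{align*}
2\ip{z^\#}{T_0z}&=P(a,b)+P(a',b),\\
2\ip{z^\#}{Sz}&=(a^\#+a'^\#)d-\lambda(a^\#-a'^\#)s .
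\end{align*}
Choose $\lambda$ so that the second form vanishes for $(a,a')=(1/\rho,-\rho)$. On the unit sphere, $G(z)=M-|\ip{z^\#}{T_0z}|$ is non-negative. It vanishes only at the multiples of $(a,a',\pm1)$ with $a,a'\in\{1/\rho,-\rho\}$, and it grows quadratically near them, by the description of the critical points of $\varphi$. The second form is Lipschitz and vanishes at all these points. Hence $|\ip{z^\#}{Sz}|\leq C\sqrt{G(z)}$ for some $C$, and $v(T_0+\eps S)\leq M+C^2\eps^2/4$. On the other hand, the vectors $(h,-h,1)$ give $\|T_0+\eps S\|\geq(1+\eps^q)^{1/q}$. As $q<2$, a small $\eps>0$ proves the claim.
\end{proof}

\begin{corollary}
For $p\neq2$ and $\mu\neq0$ finite and atomless, $n(L_p(\mu))<n_{\rm nar}(L_p(\mu))$ in the real case.
\end{corollary}

\section{The numerical index of real $L_p(\mu)$}\label{sec:real}

For a general matrix, the loss in Lemma~\ref{l:master} comes from the diagonal. Controlling it leads to the following result.

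\begin{theorem}\label{t:real}
In the real case the following hold.
\begin{enumerate}
\item[(a)] $\frac35M_p\leq n_\R(p)\leq M_p$ for $1<p<\infty$.
\item[(b)] As $p\to2$,
$$
n_\R(p)=M_p+O\bigl((p-2)^2\bigr)=c_0|p-2|+O\bigl((p-2)^2\bigr),
$$
where $c_0=\max_{0<t\leq1}t\log(1/t)/(1+t^2)\approx0.331$.
\item[(c)] As $p\to\infty$,
$$
n_\R(p)=M_p+O\Bigl(\frac{\log^2p}{p^2}\Bigr)=1-\frac{1+\log(2p)}p+O\Bigl(\frac{\log^2p}{p^2}\Bigr).
$$
\end{enumerate}
\end{theorem}

Since $n_\R(p)\leq n(L_p(\mu))\leq n(\ell_p^2)\leq M_p$, the same statements hold for every real $L_p(\mu)$ of dimension at least two. Only the lower bounds need proof. By duality we assume $p>2$ for the rest of the section.

We first compute the parameters $w(x,y)$ and $c(x,y)$ of the basic rounding. Both are even and $p$-homogeneous functions on $\R^2$. Put
$$
A=k(1/\rho-\rho),\qquad B=(1/r-r)/k,\qquad\gamma=k/\rho-r>0 .
$$
On the set $\{1/\rho,-\rho\}$, the function $U^\#$ is affine in $U$, with slope $k$ by \eqref{eq:crit}. Hence, for $-\rho\leq x\leq1/\rho$,
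$$
c(x,1)=k(1/\rho-x)(x+\rho),\qquad w(x,1)=p+\gamma x .
$$
(The function $w(x,1)$ is affine. It equals $1+c(0,1)$ at $0$ and $1+\rho^p$ at $-\rho$.) In the same way, for $Y=y^\#\in[-1/r,r]$,
$$
c(1,y)=k^{-1}(r-Y)(Y+1/r),\qquad w(1,y)=q-\gamma Y/k .
$$
Let $c^\pm=c(x,\pm y)$, $\Delta=c^+-c^-$ and $N=w(x,y)+w(x,-y)$. Changing the sign of $x$ or of $y$ preserves $|\Delta|$ and $N$. For $x,y\geq0$ and $Y=y^k$ there are three regions.
\begin{enumerate}
\item[(I)] If $x\leq\rho y$, then $\Delta=2AxY$ and $N=2py^p$.
\item[(II)] If $\rho y\leq x\leq y/\rho$, then $N=py^p+qx^p+q\gamma xY$ and
$$
c^+=ky^{p-2}(y/\rho-x)(x+\rho y),\qquad c^-=k^{-1}x^{2-p}(rx^k+Y)(x^k/r-Y).
$$
\item[(III)] If $x\geq y/\rho$, then $\Delta=-2BxY$ and $N=2qx^p$.
\end{enumerate}

\begin{lemma}\label{l:theta}
Let $\theta_1=(1-\rho^2)/q$ and $\theta_2=(1-r^2)/p$. For $x,y\geq0$ we have $-\theta_2N\leq\Delta\leq\theta_1N$. Moreover $\theta_1\leq\frac23$ and $\theta_2\leq\frac12$.
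\end{lemma}

\begin{proof}
In (I) and (III) the inequalities follow at once from the formulas. In (II), normalize first $y=1$. At $x=\rho$ we have $c^+=\theta_1N$, and for $x\geq\rho$,
$$
\partial_xc^+=A-2kx\leq A\leq(1-\rho^2)(px^k+\gamma)=\theta_1\,\partial_xN .
$$
So $\Delta\leq c^+\leq\theta_1N$. Next normalize $x=1$. At $Y=r$ we have $c^-=\theta_2N$. By \eqref{eq:crit}, $\gamma/k=1/(kr)-\rho$, so for $Y\geq r$,
$$
\partial_Yc^-=B-2Y/k\leq B\leq(1-r^2)(qY^{q-1}+\gamma/k)=\theta_2\,\partial_YN .
$$
So $-\Delta\leq c^-\leq\theta_2N$.

Clearly $\theta_2\leq\frac12$. Write $\rho=\e^{-u}$ and $\tau=\tanh u\leq u$. By \eqref{eq:crit},
$$
k=\cosh((k-1)u)+\tau\sinh((k-1)u)\geq1+\tfrac12(k-1)^2\tau^2+(k-1)\tau^2 .
$$
Thus $p\tau^2\leq2$, that is, $1/q\leq1-\tau^2/2$. Since $1-\rho^2=2\tau/(1+\tau)$, we get $\theta_1\leq\tau(2-\tau^2)/(1+\tau)$. This is at most $\frac23$, because $3\tau^3+1+1\geq3^{4/3}\tau\geq4\tau$.
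\end{proof}

When $p$ is close to $2$, the diagonal can be removed by averaging over rotations, a device familiar from proofs of Grothendieck's inequality.

\begin{lemma}\label{l:rot}
Let $T\in\mathcal L(\ell_p^m)$, $R_i\geq0$, $\phi_i\in\R$ and $W=\sum_iR_i^p$. Then
$$
\Bigl|\sum_{i,j}t_{ij}R_i^kR_j\sin(\phi_i-\phi_j)\Bigr|\leq\frac{v(T)}MW,\qquad
\Bigl|\sum_{i,j}t_{ij}R_i^kR_j\sin(\phi_i+\phi_j)\Bigr|\leq3v(T)W .
$$
\end{lemma}

\begin{proof}
For the basic rounding of $(x,y)$ let $G(x,y)=y\,\E U^\#-M\,\E|U|^p$. By the proof of Lemma~\ref{l:round}, $G=y^\#x+M|y|^p$ if $Q\geq0$, and $G=x^\#y-M|x|^p$ if $Q\leq0$. Since $Q(y,-x)=-Q(x,y)$, it follows that $G(y,-x)=-G(x,y)$. Hence $G$ has mean zero on the unit circle.

Let $U_s$ be the first variable in the basic rounding of $(\cos s,\sin s)$. Let $\omega>0$ be the mean of $\E|U_s|^p$ over $s\in[0,2\pi]$, and $\beta$ the mean of $\cos s\,\E U_s^\#$. We have just seen that the mean of $\sin s\,\E U_s^\#$ is $M\omega$. Take independent $Z_i$ distributed as $R_iU_{s\pm\phi_i}$, and average $\E\ip{Z^\#}{TZ}$ over $s$. This gives
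$$
\Bigl|\sum_{i\neq j}t_{ij}R_i^kR_j\bigl(\beta\cos(\phi_i-\phi_j)\pm M\omega\sin(\phi_i-\phi_j)\bigr)+\omega\sum_it_{ii}R_i^p\Bigr|\leq v(T)\,\omega W .
$$
Subtracting the two expressions yields the first inequality.

For the second, take $Z_i=R_i\epsilon_i$, where the $\epsilon_i$ are independent signs with $\E\epsilon_i=\cos(\phi_i\mp\pi/4)$. The difference of the two resulting values of $\E\ip{Z^\#}{TZ}$ is $\sum_{i\neq j}t_{ij}R_i^kR_j\sin(\phi_i+\phi_j)$, so this sum has modulus at most $2v(T)W$. The terms with $i=j$ add at most $v(T)W$.
\end{proof}

When $p$ is large, we modify one of the two roundings so that the covariances almost agree. In the next lemma, $\eps=p^{-1}\log p$ and all implied constants are absolute.

\begin{lemma}\label{l:large}
For large $p$ we have $M=1-p^{-1}(1+\log(2p))+O(\eps^2)$. Moreover, for every $(x,y)\in\R^2$ there are roundings of $(x,\pm y)$ with
$$
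w^++w^-\geq p|y|^p,\qquad\delta^++\delta^-+|c^+-c^-|\leq O\bigl(p\eps^2|y|^p+|x|^p/p\bigr).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:crit}, $\rho^{1-k}\leq2k$, so $\rho=1+O(\eps)$. Then \eqref{eq:crit} gives $1/r=2p+O(1)$, whence $\rho=1-p^{-1}\log(2p)+O(\eps^2)$. The formula for $M=(\rho-r)/(1+\rho r)$ follows. We also get $\rho^{-p}\sim2p$ and $A=O(\log p)$.

We may assume $x,y\geq0$. For $(x,y)$ we keep the basic rounding. Its weight is $py^p+\gamma xY$ if $x\leq y/\rho$, and at least $x^p\geq\rho^{-p}y^p$ otherwise. So $w^+\geq py^p$.

Suppose that $\Delta\leq0$. We keep the basic rounding of $(x,-y)$ too, and check that $|\Delta|=O(x^p/p)$. In (I), $\Delta=0$. In (III), $|\Delta|\leq\theta_2N\leq2qx^p/p$. In (II), with $y=1$, we have $c^-\leq2x/(kr)=O(1)$. Then $c^+\leq c^-$ forces $1/\rho-x=O(1/p)$. Hence $x^p\asymp p$, and $|\Delta|=O(1)=O(x^p/p)$.

Suppose that $\Delta>0$. We may take $y=1$ and $x\leq1/\rho$. The formulas in (I) and (II) give $\Delta=O(\log p)$ and $c^+=O(p)$. Let $\lambda=\rho^{-2}$, so that $\lambda^p\asymp p^2$. Consider the rounding $(\widetilde U,-1)$ of $(x,-1)$ in which $\widetilde U$ takes the values $\lambda$ and $-\lambda^2$. The second value has probability $\alpha=(\lambda-x)/(\lambda+\lambda^2)$, and $\eps\lesssim\alpha\leq\frac12$. The covariance and the defect of this rounding satisfy
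\begin{align*}
\widetilde c&=\alpha(1-\alpha)(\lambda+\lambda^2)(\lambda^k+\lambda^{2k})\asymp\alpha p^4\gtrsim p^3\log p,\\
\widetilde\delta&=M\bigl(1+\E|\widetilde U|^p\bigr)+\E\widetilde U^\#-x\leq\alpha\lambda^{2p}(1-\lambda^{-2})+O(p^2)=O(\eps\widetilde c).
\end{align*}
In particular $\widetilde c\geq2c^+$ for large $p$. Mix this rounding, with probability $\Delta/(\widetilde c-c^-)$, into the basic rounding of $(x,-1)$. The mixture has covariance exactly $c^+$, and its defect is at most $O(\eps\Delta)=O(p\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:real}]
Let $T\in\mathcal L(\ell_p^m)$ have norm one, and let $x$ and $y=Tx$ be unit vectors.

(a) Use the basic roundings in Lemma~\ref{l:master}. Since $|t_{ii}|\leq v(T)$, Lemma~\ref{l:theta} gives $M-v(T)\leq\frac23v(T)$.

(b) Write $x_i=R_i\cos\phi_i$ and $y_i=R_i\sin\phi_i$. Adding the inequalities of Lemma~\ref{l:rot} and using $Tx=y$,
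$$
2\leq2\sum_iR_i^{p-2}y_i^2\leq(M^{-1}+3)\,v(T)\sum_iR_i^p\leq(M^{-1}+3)\,2^{p/2}v(T).
$$
Therefore
$$
n_\R(p)\geq\frac{2^{1-p/2}M_p}{1+3M_p}\qquad(p>2).
$$
Finally, $\varphi(t)=(p-2)\,t\log(1/t)/(1+t^2)+O((p-2)^2)$ uniformly on $(0,1]$. So $M_p=c_0(p-2)+O((p-2)^2)$, and (b) follows.

(c) Insert the roundings of Lemma~\ref{l:large} into Lemma~\ref{l:master}. The total weight is at least $p$, and the right-hand side is at most $O(p\eps^2)$. Hence $M-v(T)\leq O(\eps^2)$.
\end{proof}

\section{The numerical index of complex $L_p(\mu)$}\label{sec:complex}

Scalars are now complex. Integrals over the unit circle $\T$ are taken with respect to normalized Lebesgue measure.

\begin{theorem}\label{t:complex}
In the complex case the following hold.
\begin{enumerate}
\item[(a)] If $p\geq2$ and $\beta_p=\max_{0\leq s\leq1}(s^2-s^p)$, then
$$
n_\C(p)=n_\C(q)\geq\kappa_p(1+\beta_p)^{-1/q}>0.41 .
$$
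\item[(b)] $\displaystyle n_\C(p)=\frac12-\frac{|p-2|}{8\e}+o(|p-2|)$ as $p\to2$.
\item[(c)] $\displaystyle n_\C(p)=1-\frac{3\log p}{2p}+O\Bigl(\frac{\log\log p}p\Bigr)$ as $p\to\infty$.
\end{enumerate}
\end{theorem}

The functions in the next lemma have the form of the coordinates of the complex geodesics of the ball of $\ell_p$ \cite{DT}. The property we need is the one that defines Lempert's stationary discs \cite{Lem}.

\begin{lemma}\label{l:disc}
Let $p\geq2$ and $\xi,\eta\in\C$. There is a function $z$ on $\T$ such that $z(\sigma)$ and $\sigma z(\sigma)^\#$ extend to elements of the disc algebra with values $\xi$ and $\eta$ at $0$, and
$$
\int_\T|z|^p\leq|\xi|^p+(1+\beta_p)|\eta|^q .
$$
\end{lemma}

\begin{proof}
If $|\eta|\leq|\xi|^{p-1}$, write $\eta=\alpha\xi^\#$ with $|\alpha|\leq1$, and take $z=\xi(1+\overline\alpha\sigma)^{2/p}$. Using $z\,z^\#=|z|^p$, we find
$$
\sigma z^\#=\xi^\#(\sigma+\alpha)(1+\overline\alpha\sigma)^{1-2/p}.
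$$
As $q\leq2$, we have $\int|z|^p=|\xi|^p(1+|\alpha|^2)\leq|\xi|^p+|\eta|^q$.

Otherwise write $\eta=h^\#$ and $\xi=\alpha h$ with $|\alpha|<1$, and take $z=h(\sigma+\alpha)(1+\overline\alpha\sigma)^{2/p-1}$. Then $\sigma z^\#=h^\#(1+\overline\alpha\sigma)^{2-2/p}$, and $\int|z|^p=|h|^p(1+|\alpha|^2)\leq|h|^p(1+\beta_p+|\alpha|^p)$.
\end{proof}

For large $p$ we use a random substitute for these functions.

\begin{lemma}\label{l:spike}
Let $p$ be large, $\lambda^p=13p^{3/2}$ and $|s|^p\leq2$. There are two-valued random variables $Z_\sigma$, $\sigma\in\T$, with $\E Z_\sigma=s$ and
$$
\int_\T\E|Z_\sigma|^p=p+O(1),\qquad\int_\T\sigma\,\E Z_\sigma^\#=\frac p\lambda+O(1),\qquad\int_\T\sigma\cov Z_\sigma=O(1),
$$
where the implied constants are absolute.
\end{lemma}

\begin{proof}
By rotation we may assume $s\geq0$. Let $\Gamma=\{\e^{it}:|t|\leq p^{-1/2}\}$. For large $p$ we have $\lambda\leq2$ and $s\leq\lambda\cos p^{-1/2}$. So some convex combination $\phi$ of the uniform probability densities on $\T$ and on $\Gamma$ satisfies $\int\sigma\phi=s/\lambda$. The coefficient of the second density is at least $s/\lambda$. Hence $\phi\leq\pi\sqrt p$ on $\T$, and $\phi\leq1-s/\lambda$ outside $\Gamma$.

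Put $\alpha=p\phi(\sigma)/\lambda^p\leq\frac14$ and $\tau=\alpha/(1-\alpha)\leq\frac13$. Let $Z_\sigma$ equal $\lambda\sigma$ with probability $\alpha$, and $s'=s+\tau(s-\lambda\sigma)$ otherwise. Then $\E Z_\sigma=s$.

We claim that $|s'|\leq1+O(1/p)$. On $\Gamma$ we have $-1\leq\operatorname{Re}s'\leq s$ and $|\operatorname{Im}s'|\leq p^{-1/2}$, which suffices. Outside $\Gamma$,
$$
|s'|\leq s+4\tau\leq s+p^{-1/2}(\lambda-s)\leq2^{1/p}+p^{-1/2}(\lambda-1)=1+O(1/p).
$$
Thus $|s'|^p=O(1)$, and consequently
$$
\E|Z_\sigma|^p=p\phi(\sigma)+O(1),\qquad\E Z_\sigma^\#=p\phi(\sigma)\overline\sigma/\lambda+O(1).
$$
The first two formulas follow by integration. For the third, the main term is $p\int\sigma\phi-sp/\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
(a) Let $T\in\mathcal L(\ell_p^m)$ and $\xi,\eta\in\C^m$. Apply Lemma~\ref{l:disc} in each coordinate. By the mean value property,
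$$
|\ip\eta{T\xi}|=\Bigl|\int_\T\sigma\ip{z^\#}{Tz}\Bigr|\leq v(T)\bigl(\|\xi\|_p^p+(1+\beta_p)\|\eta\|_q^q\bigr).
$$
The supremum over $\|\xi\|_p^p=1/p$ and $(1+\beta_p)\|\eta\|_q^q=1/q$ gives the first inequality. For $p>2$ we have $\beta_p=(1-2/p)(2/p)^{2/(p-2)}$, and $\beta_2=0$. So $1+\beta_p\leq2/q$, and our bound is at least $\frac12(2/p)^{1/p}\geq\frac12\e^{-1/(2\e)}>0.41$.

(b) By duality it is enough to let $p\downarrow2$. The lower estimate follows from (a), because $\kappa_p=\frac12+O((p-2)^2)$ and $\beta_p\sim(p-2)/(2\e)$.

For the upper estimate, fix $m\geq2$. Realize $\ell_p^{m+1}$ on the $m$-th roots of unity $\zeta$, each of mass $1/m$, together with one atom of mass $1$. Let $s=\e^{-1/2}$ and $h=(1-s^2)^{1/2}$. The vectors $x=(s\zeta,h)$ and $y=(1,0)$ are orthonormal in $L_2$. The operator $Tz=\ip{\overline x}z\,y$ has norm $\|x\|_q$ on $L_p$. Hence
$$
n_\C(p)\leq\max_{\|z\|_2=1}F(p,z),\qquad F(p,z)=\frac{|\ip{z^\#}y|\,|\ip{\overline x}z|}{\|z\|_p^p\,\|x\|_q}.
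$$
The maximum of $F(2,\cdot)$ is $\frac12$, and it is attained only at multiples of $z_\sigma=y+\sigma x$, $\sigma\in\T$. These vectors have no zero coordinate, so $F$ is smooth near the points $(2,z_\sigma)$. As $p\downarrow2$, maximizers of $F(p,\cdot)$ accumulate only at maximizers of $F(2,\cdot)$. The mean value theorem in the variable $p$ then gives
$$
\max_zF(p,z)\leq\tfrac12+\tfrac12(p-2)\max_\sigma\partial_p\log F(2,z_\sigma)+o(p-2).
$$
Let $f=1+\sigma s\zeta$, and denote by $\int_m$ the mean over the roots of unity. Then
\begin{align*}
\partial_p\log F(2,z_\sigma)={}&\operatorname{Re}\int_m\overline f\log|f|-\frac12\Bigl(\int_m|f|^2\log|f|+h^2\log h\Bigr)\\
&+\frac12\bigl(s^2\log s+h^2\log h\bigr).
\end{align*}
As $m\to\infty$, the two means tend, uniformly in $\sigma$, to the integrals over $\T$. The power series of $\log(1+\sigma s\zeta)$ shows that these integrals are $s^2/2$ and $s^2$. So the derivative tends to $\frac12s^2\log s=-1/(4\e)$. Letting first $p\downarrow2$ and then $m\to\infty$, we obtain
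$$
\limsup_{p\downarrow2}\frac{n_\C(p)-\frac12}{p-2}\leq-\frac1{8\e}.
$$

(c) We begin with the lower estimate. Let $T\in\mathcal L(\ell_p^m)$ have norm one, and let $x$ and $y=Tx$ be unit vectors. Put $I=\{i:y_i\neq0,\ |x_i|^p\leq2|y_i|^p\}$. Then $W=\sum_{i\in I}|y_i|^p\geq\frac12$. For each $\sigma\in\T$ define a random vector $Z$ with independent coordinates as follows. If $i\notin I$, then $Z_i=x_i$. If $i\in I$, then $Z_i$ is $y_i$ times the variable of Lemma~\ref{l:spike} for $s=x_i/y_i$. Thus $T\E Z=y$.

Multiply \eqref{eq:random} by $\sigma$ and integrate over $\T$. The indices outside $I$ contribute nothing to the right-hand side, and at most $1$ to $\E\|Z\|_p^p$. We get
$$
pW/\lambda-O(1)\leq v(T)\bigl(pW+O(1)\bigr).
$$
Hence $v(T)\geq1/\lambda-O(1/p)=1-\frac{3\log p}{2p}-O(1/p)$.

For the upper estimate, put $\theta=1/\log p$ and consider on $L_p(\T)$ the norm-one operator
$$
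(Tz)(\zeta)=\zeta\Bigl(\theta z(\zeta)+(1-\theta)\int z\Bigr).
$$
If $\|z\|_p=1$ and $\phi=|z|^p$, then
$$
|\ip{z^\#}{Tz}|\leq\theta\Bigl|\int\zeta\phi\Bigr|+(1-\theta)\int\phi^{1/p}\int\phi^{1/q}.
$$
After rotating $\phi$, we may assume that $\int\zeta\phi=1-t$ with $0<t\leq1$. Let $g=1-\operatorname{Re}\zeta$, so that $\int g\phi=t$. Since $\int g^{-1/4}<\infty$, the inequalities of H\"older and Jensen give, for $k\geq4$,
$$
\int\phi^{1/p}\leq t^{1/p}\Bigl(\int g^{-1/k}\Bigr)^{1/q}\leq t^{1/p}\bigl(1+O(1/p)\bigr).
$$
Next let $\omega=1+g/(kt)$. Then $\int\omega\phi=1+1/k$, and by Bernoulli's inequality
$$
\int\omega^{-k}\leq\int(1+g/t)^{-1}=\Bigl(\frac t{t+2}\Bigr)^{1/2}.
$$
H\"older's inequality now gives $\int\phi^{1/q}\leq(1+1/k)\,t^{1/(2p)}$. Consequently
$$
v(T)\leq\sup_{0<t\leq1}\bigl(\theta(1-t)+(1-\theta)t^{3/(2p)}\bigr)+O(1/p).
$$
Let $t_0=2p^{-1}\log^2p$. For $t\geq t_0$ the expression in parentheses is at most $1-2p^{-1}\log p$. For $t\leq t_0$ it is at most
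$$
1-(1-\theta)\bigl(1-t_0^{3/(2p)}\bigr)=1-\frac{3\log p}{2p}+O\Bigl(\frac{\log\log p}p\Bigr).\qedhere
$$
\end{proof}

Theorems~\ref{t:real} and~\ref{t:complex} have the following consequences.

\begin{corollary}
If $p\neq2$ is close enough to $2$, then $n_\C(p)$ is smaller than $\frac12$, the numerical index of complex Hilbert space. If $p$ is close enough to $1$ or to $\infty$, then $n_\C(p)<n_\R(p)$. Both indices tend to $1$ as $p\to1$ and as $p\to\infty$.
\end{corollary}

\section{Open problems}

\begin{problem}
{\slshape Find $n_\R(p)$ and $n_\C(p)$ for a fixed $p\neq2$.\,} The quotient $n_\R(p)/M_p$ lies in $[\frac35,1)$ and tends to $1$ as $p\to1,2,\infty$. We do not know its minimum, nor the true order of $M_p-n_\R(p)$ at these three points.
\end{problem}

\begin{problem}
{\slshape Is the narrow numerical index of complex $L_p[0,1]$ larger than $n_\C(p)$ for $p\neq2$?\,} Lemma~\ref{l:narrow} remains valid for complex scalars, but we have no complex counterpart of Lemma~\ref{l:round}.
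\end{problem}

\begin{thebibliography}{99}

\bibitem{Chi} R.~Chiclana, \emph{The numerical index of two-dimensional real $\ell_p$ spaces}, arXiv:2606.01675 (2026).

\bibitem{Col} Colbrook, manuscript, as reported in \cite{Per}.

\bibitem{DT} S.~Dineen and R.~M.~Timoney, \emph{Complex geodesics on convex domains}, arXiv:0907.1194.

\bibitem{EKA} E.~Ed-dari, M.~A.~Khamsi and A.~G.~Aksoy, \emph{On the numerical index of vector-valued function spaces}, Linear Multilinear Algebra \textbf{55} (2007), 507--513.

\bibitem{KMP} V.~Kadets, M.~Mart\'{\i}n and R.~Pay\'a, \emph{Recent progress and open questions on the numerical index of Banach spaces}, RACSAM \textbf{100} (2006), 155--182.

\bibitem{Lem} L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{MMP1} M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov, \emph{On the numerical index of real $L_p(\mu)$-spaces}, Israel J. Math. \textbf{184} (2011), 183--192.

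\bibitem{MMP2} M.~Mart\'{\i}n, J.~Mer\'{\i} and M.~Popov, \emph{On the numerical radius of operators in Lebesgue spaces}, J. Funct. Anal. \textbf{261} (2011), 149--168; arXiv:1011.4785.

\bibitem{MMPR} M.~Mart\'{\i}n, J.~Mer\'{\i}, M.~Popov and B.~Randrianantoanina, \emph{Numerical index of absolute sums of Banach spaces}, J. Math. Anal. Appl. \textbf{375} (2011), 207--222.

\bibitem{Per} M.~A.~Perelmuter, \emph{A strict numerical-index bound for complex Lebesgue spaces}, arXiv:2611.39571 (2026).

\bibitem{PP} A.~M.~Plichko and M.~M.~Popov, \emph{Symmetric function spaces on atomless probability spaces}, Dissertationes Math. \textbf{306} (1990).

\end{thebibliography}

\end{document}
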